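\documentclass[11pt,oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\catC}{\mathbb{C}}
\newcommand{\catE}{\mathbb{E}}
\newcommand{\catD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rmaps}{R\text{-}\mathbf{Map}}
\newcommand{\Lmaps}{L\text{-}\mathbf{Map}}
\newcommand{\Fun}{\mathbf{FibFun}}
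\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\co}{\colon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\begin{document}

\title[Type-theoretic awfs's from the Frobenius property]{Type-theoretic algebraic weak factorisation systems \\ from the Frobenius property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gambino and Larrea obtain models of Martin-L\"of type theory from algebraic weak factorisation systems that carry both a functorial Frobenius structure and a stable functorial choice of path objects. We show that, for accessible systems on locally presentable, locally Cartesian closed categories, the second structure can be built from the first, after a saturation that leaves the fibrations between fibrant objects unchanged. For cofibrantly generated systems on a Grothendieck topos satisfying a descent condition, the first structure can in turn be built from the ordinary Frobenius property. Consequently, every presentable locally Cartesian closed $\infty$-category has a presentation with a type-theoretic algebraic weak factorisation system. Counterexamples show that neither saturation nor descent can be omitted.
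\end{abstract}

\maketitle

\section*{Introduction}

\noindent{\bf Context and motivation.}
A weak factorisation system (wfs for short) does not directly give a model of Martin-L\"of type theory, because its factorisations and fillers need not commute with substitution. Gambino and Larrea~\cite{GL} showed that the right adjoint splitting corrects this defect if one starts from a \emph{type-theoretic} algebraic weak factorisation system (awfs for short). Apart from an exponentiability condition, this is an awfs with two additional structures. A \emph{functorial Frobenius structure} makes left maps coherently stable under pullback along right maps, and accounts for $\Pi$-types. A \emph{stable functorial choice of path objects} factors diagonals compatibly with pullback, and accounts for $\Id$-types.

The difficulty in applying this theorem is to find the two structures. The factorisation of the diagonal supplied by the awfs is rarely stable under pullback, and the known constructions start from a notion of path given in advance. Van den Berg and Garner~\cite{vdBG} use Moore paths. Gambino and Larrea use an interval with connections. Swan~\cite{Swan} uses a second awfs of cofibrations, together with an interval or with given stable path objects. Cavallo~\cite{Cavallo} uses a fibred awfs with a functorial cocylinder, and the recent approach of Awodey and Hua~\cite{AH} again rests on an interval. Similarly, the functorial Frobenius structures of Gambino and Sattler~\cite{GS} come from a cylinder with connections, while van Woerkom and van den Berg~\cite{vWvdB} relate Frobenius structures to equivalent structures on pushforwards.

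For ordinary wfs's in which all objects are fibrant, North~\cite{North} showed that the Frobenius property already leads to identity types, in a sense that does not include stability up to isomorphism. It is therefore natural to ask how much of a type-theoretic awfs follows from the Frobenius property alone.

\smallskip

\noindent{\bf Main results.}
Our first result removes path objects from the hypotheses. Consider an accessible awfs with a functorial Frobenius structure on a locally presentable, locally Cartesian closed category. We prove that there is a type-theoretic awfs with the same fibrant objects and the same fibrations between them (Theorem~\ref{thm:main}). No interval, cylinder, class of cofibrations or class of weak equivalences is assumed, and the left maps need not be monomorphisms. Since the contexts of type theory are interpreted by fibrant objects, the change of awfs does not affect which maps interpret types. Moreover, the given awfs is itself type-theoretic if its left maps are functorially closed under products with objects (Theorem~\ref{thm:products}) or under left cancellation (Proposition~\ref{prop:cancellative}). The first case includes the results of~\cite{GL} that uniform and normal uniform fibrations form type-theoretic awfs's, now for every suitable topos (Example~\ref{ex:uniform}).

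The path objects are obtained by a small object argument among functors that commute with pullback, so that they are stable by construction. The cells are polynomial functors whose exponents are themselves fibrations. The Yoneda lemma shows that these cells solve all the required lifting problems, and the Frobenius structure shows that they are left maps.

Our second result removes the remaining algebraic hypothesis. Suppose that a cofibrantly generated wfs on a Grothendieck topos has the ordinary Frobenius property and that its left class satisfies \v{C}ech descent. Then it underlies an awfs with a functorial Frobenius structure, to which the first result applies (Theorem~\ref{thm:descent}). In particular, the trivial cofibrations and fibrations of a left Bousfield localisation of an injective model structure on simplicial presheaves underlie a type-theoretic awfs if and only if the localisation is right proper (Theorem~\ref{thm:model}). By work of Gepner and Kock~\cite{GK}, this covers all presentable locally Cartesian closed $\infty$-categories. These were known to give models through the left adjoint splitting~\cite{LW}; what is new is the algebraic structure.

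Finally, we show that the unconditional versions of both results are false. There is an accessible awfs with a functorial Frobenius structure whose right adjoint splitting has no strictly stable $\Id$-types (Proposition~\ref{prop:counter1}). There is also a right proper model structure on $\mathbb{Z}/6$-sets, with the monomorphisms as cofibrations, whose fibrant objects are not those of any awfs with a functorial Frobenius structure (Proposition~\ref{prop:counter2}). We do not give a necessary and sufficient condition for an arbitrary awfs to be type-theoretic before saturation, and we do not treat universes. We work classically, with the axiom of choice and a Grothendieck universe.

\smallskip

\noindent{\bf Outline of the paper.}
Section~\ref{sec:awfs} fixes terminology on awfs's. Section~\ref{sec:poly} expresses Frobenius structures in terms of polynomial functors. Path objects are constructed in Section~\ref{sec:paths}, and saturation is studied in Section~\ref{sec:sat}. Section~\ref{sec:descent} constructs functorial Frobenius structures and treats model categories. Section~\ref{sec:counter} contains the counterexamples.

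\section{Algebraic weak factorisation systems and families of arrows} \label{sec:awfs}

Throughout, $\catC$ is a locally presentable, locally Cartesian closed category. In particular, its colimits are stable under pullback.

A functorial factorisation $(L,R)$ writes each $f \co X \to Y$ as
\[
X \xrightarrow{Lf} Qf \xrightarrow{Rf} Y .
\]
It is \emph{accessible} if $Q$ is an accessible functor. An \emph{$L$-map} is an arrow $f$ with a filler for the square $(Lf,1) \co f \to Rf$, and an \emph{$R$-map} is an arrow $f$ with a filler for $(1,Rf) \co Lf \to f$. With the squares that preserve the fillers, they form categories $\Lmaps$ and $\Rmaps$. An awfs has in addition compatible comonad and monad structures on $L$ and $R$, which in particular lift these functors to $\Lmaps$ and $\Rmaps$; see~\cite{BG}. Its underlying wfs consists of the arrows admitting $L$-map or $R$-map structures. We call these \emph{left maps} and \emph{fibrations}, and call $X$ \emph{fibrant} if $X \to 1$ is a fibration.

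\begin{definition}[{\cite[Section~3]{GL}}]
Let $(L,R)$ be an awfs on $\catC$.
\begin{enumerate}
\item A \emph{functorial Frobenius structure} is a lift $\Rmaps \times_{\catC} \Lmaps \to \Lmaps$ of the functor sending arrows $p,u$ with a common codomain to the pullback of $u$ along $p$.
\item A \emph{stable functorial choice of path objects} consists of factorisations
\[
Z \xrightarrow{r_g} P(g) \xrightarrow{\rho_g} Z \times_\Delta Z
\]
of the diagonals of all arrows $g \co Z \to \Delta$, functorial in $g$ and such that $\rho$ preserves pullback squares, together with lifts $r \co \Rmaps \to \Lmaps$ and $\rho \co \Rmaps \to \Rmaps$.
\end{enumerate}
We say that the awfs is \emph{type-theoretic} if it can be equipped with both structures.
\end{definition}

The exponentiability property also required in~\cite{GL} is automatic in $\catC$.

\begin{theorem}[{\cite[Theorem~3.12]{GL}}] \label{thm:GL}
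If $(L,R)$ is type-theoretic, then the right adjoint splitting of the comprehension category $\Rmaps \to \catC^\to$ has strictly stable $\Sigma$-, $\Pi$- and $\Id$-types. \qed
\end{theorem}

Only the existence of lifts matters in this definition, and the following language keeps track of it. A \emph{family} is a functor $u \co \cA \to \catC^\to$; it is \emph{small} if $\cA$ is essentially small. A \emph{reindexing} of $u$ is its composite with a functor into $\cA$. Composites, pullbacks and retracts of families indexed by $\cA$ are formed in the functor category $[\cA,\catC]$. A single arrow is a family indexed by the terminal category.

We write $u \boxslash v$ if fillers can be chosen for all squares $u_a \to v_b$, naturally in $a$ and in $b$. Given an awfs, a family is \emph{left} if it lifts to $\Lmaps$ and \emph{right} if it lifts to $\Rmaps$. The canonical fillers show that $u \boxslash v$ whenever $u$ is left and $v$ is right. Conversely, $u \boxslash R$ implies that $u$ is left, and $L \boxslash v$ implies that $v$ is right, directly from the definitions. A functorial Frobenius structure exists precisely when pullbacks of left families along right families are left.

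\begin{lemma} \label{lem:closure}
Suppose that $u \boxslash v$.
\begin{enumerate}
\item The relation is preserved by reindexing and by retracts in either variable, and by pullback of $v$. For fixed $v$ the families $u$ satisfying it are closed under composition, and vice versa.
\item If $u$ is small, then $u_! \boxslash v$, where $u_! \co \Psh(\cA) \to \catC^\to$ is the cocontinuous extension of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the usual constructions of fillers are natural. For (2), a square $u_!W \to v_b$ is a compatible system of squares $u_a \to v_b$ indexed by the elements of $W$. Their chosen fillers are compatible, and so induce a filler that is natural in $W$ and $b$.
\end{proof}

\begin{remark} \label{rem:dense}
Let $\cA$ be locally $\lambda$-presentable, let $u$ preserve $\lambda$-filtered colimits, and let $u'$ be its restriction to the $\lambda$-presentable objects. Then $u$ is isomorphic to a reindexing of $u'_!$. Hence $u \boxslash v$ if and only if $u' \boxslash v$.
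\end{remark}

We say that $u$ \emph{generates} an awfs if the right families are exactly those $v$ with $u \boxslash v$. A generating family is left.

\begin{proposition} \label{prop:generation} \leavevmode
\begin{enumerate}
\item Every small family generates an accessible awfs, and every accessible awfs is generated by a small family.
\item If $(L,R)$ is an accessible functorial factorisation with $L \boxslash R$, then the family $L$ generates an accessible awfs whose left families are those $u$ with $u \boxslash R$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a small family $u$, Garner's small object argument gives an accessible awfs whose category of monad algebras is the category of arrows with natural fillers against $u$; see~\cite[Theorem~4.4]{Garner} and~\cite{BG}. Algebras are $R$-maps, and a right family $v$ is a retract of the family of algebras $Rv$. So $u$ generates this awfs. Conversely, any awfs is generated by $L$, and Remark~\ref{rem:dense} applies if it is accessible.

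For (2), the awfs exists by (1) and Remark~\ref{rem:dense}. The family $R$ is right for it, so its left families satisfy $u \boxslash R$. If $u \boxslash R$, then $u$ is a retract of $Lu$, hence left.
\end{proof}

The functor $\cod \co \Rmaps \to \catC$ is a Grothendieck fibration, whose Cartesian morphisms are those given by pullback squares~\cite[Lemma~3.1]{GL}. We write $\Rmaps_B$ for its fibre over $B$. This is the category of algebras for the pointed endofunctor $R$ of $\catC/B$.

We use two standard facts from~\cite[Chapter~2]{AR}. First, the algebras for an accessible pointed endofunctor of a locally presentable category form a locally presentable category, whose forgetful functor creates limits and sufficiently filtered colimits. Secondly, for any small set of accessible functors between locally presentable categories, there are arbitrarily large regular $\kappa$ such that all of them preserve $\kappa$-filtered colimits and $\kappa$-presentable objects. By including limit functors in this set, we can also arrange that the $\kappa$-presentable objects are closed under finite limits.

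\section{Polynomial functors and Frobenius structures} \label{sec:poly}

In this section we describe the category in which path objects will be built, and the functors that will serve as cells.

\begin{definition}
A \emph{fibred functor} is a functor $F \co \catC^\to \to \catC$ with a natural transformation $F \to \cod$ whose naturality square at every pullback square $g' \to g$ is a pullback. It is \emph{$\kappa$-accessible} if the induced endofunctor of each slice $\catC/B$ preserves $\kappa$-filtered colimits. Fibred functors and natural transformations over $\cod$ form a category $\Fun$.
\end{definition}

Since colimits in $\catC$ are stable under pullback, $\Fun$ has small colimits, computed pointwise. A colimit of $\kappa$-accessible fibred functors is $\kappa$-accessible. Two examples of fibred functors are $\dom$ and the functor $D$ sending $g \co Z \to \Delta$ to $Z \times_\Delta Z$. Any factorisation of the diagonal $\dom \to D$ in $\Fun$ is functorial and stable in the required sense.

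Let $\Poly$ be the category of polynomials, or containers~\cite{AAG,GambinoKock}. Its objects are the arrows $p \co X \to B$ of $\catC$. A morphism from $p' \co X' \to B'$ to $p$ consists of a map $\sigma \co B' \to B$ and a map $h \co \sigma^*X \to X'$ over $B'$. For a fibred functor $F$, let $F[p]$ be the set of sections of $F(p) \to B$. This is contravariant on $\Poly$: the morphism $(\sigma,h)$ acts by pulling back along $\sigma$ and then applying $F(h)$.

For $p \co X \to B$ and $g \co Z \to \Delta$, let
\begin{equation} \label{eq:H}
H_p(g) \to B \times \Delta
\end{equation}
be the object of maps from $X \times \Delta$ to $B \times Z$ in $\catC/(B \times \Delta)$. Thus a map $T \to H_p(g)$ consists of $b \co T \to B$, $d \co T \to \Delta$ and a map $b^*X \to d^*Z$ over $T$. The projection to $\Delta$ makes $H_p$ a fibred functor, covariantly in $p \in \Poly$, and $H_p[g] = \Poly(g,p)$. The next lemma is the familiar Yoneda lemma for polynomial functors.

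\begin{lemma} \label{lem:yoneda}
There is a bijection $\Fun(H_p,F) \cong F[p]$, natural in $p$ and $F$.
\end{lemma}

\begin{proof}
A map $T \to F(g)$ is a pair consisting of $d \co T \to \Delta$ and an element of $F[d^*g]$. For $H_p$, the second component is a morphism $m \co d^*g \to p$ of $\Poly$. So $s \in F[p]$ defines maps $H_p(g) \to F(g)$ by $(d,m) \mapsto (d,F[m](s))$. This is natural in $T$ and $g$ by functoriality of $F[-]$, and it sends $1_p \in H_p[p]$ to $s$. Conversely, a morphism $H_p \to F$ is determined by the induced natural transformation $\Poly(-,p) \to F[-]$, hence by the image of $1_p$.
\end{proof}

\begin{lemma} \label{lem:Hacc}
Suppose that $\catC$ is locally $\kappa$-presentable and that its $\kappa$-presentable objects are closed under pullbacks. If $X$ and $B$ are $\kappa$-presentable, then $H_p$ is $\kappa$-accessible for every $p \co X \to B$.
\end{lemma}

\begin{proof}
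It suffices to test on $\kappa$-presentable objects $T$. We have
\[
\catC(T,H_p(g)) \cong \coprod_{(b,d) \co T \to B \times \Delta} (\catC/\Delta)(b^*X, Z) ,
\]
and each $b^*X$ is $\kappa$-presentable.
\end{proof}

Now fix an awfs $(L,R)$. Let $\Poly_R$ be the category whose objects are $R$-maps and whose morphisms are the morphisms $(\sigma,h)$ of $\Poly$ for which $h$ is a morphism of $R$-maps. Put $E_p(Z) = H_p(Z \to 1)$. The arrows $E_p(g) \co E_p(Z) \to E_p(\Delta)$ form a family $E$ indexed by $\Poly_R \times \Rmaps$. The following is a version of the equivalence between Frobenius and pushforward structures~\cite{GS,vWvdB}. We give the proof because we need the dependence on non-invertible maps $h$.

\begin{proposition} \label{prop:frob}
If $u$ generates $(L,R)$, then the following are equivalent.
\begin{enumerate}
\item The awfs has a functorial Frobenius structure.
\item Every pullback of a reindexing of $u$ along a right family is left.
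\item The family $E$ is right.
\end{enumerate}
In this case, the maps~\eqref{eq:H} form a right family indexed by $\Poly_R \times \Rmaps$.
\end{proposition}

\begin{proof}
Let $w$ be any family. Consider the comma category of triples $(a,p,b)$, where $a$ is an index of $w$, $p \co X \to B$ is in $\Rmaps$, and $b \co \cod w_a \to B$. Let $w^\circ$ be the family sending $(a,p,b)$ to $w_a \times_B X$, the pullback of $w_a$ along $b^*p$. We claim that
\begin{equation} \label{eq:transpose}
w^\circ \text{ is left} \quad \Longleftrightarrow \quad w \boxslash E .
\end{equation}
A square $w_a \to E_p(g)$ amounts to a map $b$ together with a square $w_a \times_B X \to g$, and fillers correspond. So the two sides ask for fillers of the same squares. In both $\Rmaps$ and $\Poly_R$, every morphism is a composite of one lying over an identity and one given by a pullback square. Hence, on both sides, naturality amounts to the following conditions:
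\begin{itemize}
\item the fillers are natural in $a$ and in $g$;
\item corresponding squares for $(a,\sigma^*p,b)$ and $(a,p,\sigma b)$ have the same filler;
\item for $h \co p \to p'$ in $\Rmaps_B$, the fillers commute with precomposition by $w_a \times_B h$.
\end{itemize}
This proves~\eqref{eq:transpose}.

Clearly (1) implies (2). If (2) holds then $u^\circ$ is left, so $u \boxslash E$, which is (3). If (3) holds then $w^\circ$ is left for every left $w$, and restricting to $b = 1$ gives (1). Finally, \eqref{eq:H} is the pullback of $E_p(g)$ along the map $B \times \Delta \to E_p(\Delta)$ that picks out constant functions, naturally in $p$ and $g$.
\end{proof}

\section{Path objects from Frobenius structures} \label{sec:paths}

In this section we construct the factorisation of the diagonal. Fix an accessible awfs $(L,R)$ with a functorial Frobenius structure, and a small generating family $j_i \co A_i \to B_i$ indexed by $i \in \cJ$. Choose a regular cardinal $\kappa$ such that:
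\begin{itemize}
\item $\catC$ and all $\Rmaps_{B_i}$ are locally $\kappa$-presentable;
\item the $\kappa$-presentable objects of $\catC$ are closed under pullbacks and include all $A_i$ and $B_i$;
\item the functors $\dom \co \Rmaps_{B_i} \to \catC$, and the functors $B_\alpha^* \co \Rmaps_{B_i} \to \Rmaps_{B_{i'}}$ for $\alpha \co i' \to i$ in $\cJ$, preserve $\kappa$-filtered colimits and $\kappa$-presentable objects.
\end{itemize}
The fibred functors $\dom$ and $D$ are then $\kappa$-accessible.

Let $\cG$ be the essentially small category of pairs $(i,p)$ with $i \in \cJ$ and $p$ a $\kappa$-presentable object of $\Rmaps_{B_i}$. A morphism $(i',p') \to (i,p)$ consists of $\alpha \co i' \to i$ and a morphism $p' \to p$ of $\Poly_R$ over $B_\alpha$. We define a functor $e \co \cG \to \Fun^\to$, whose values we call \emph{cells}, by
\[
e_{i,p} \co H_{j_i^*p} \longrightarrow H_p .
\]
The component of a cell at $g \co Z \to \Delta$ fits in a pullback square, natural in $(i,p)$ and $g$:
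\begin{equation} \label{eq:cell}
\begin{gathered}
\xymatrix@C=1.6cm{
H_{j_i^*p}(g) \ar[r]^{e_{i,p}(g)} \ar[d] & H_p(g) \ar[d] \\
A_i \times \Delta \ar[r]_{j_i \times \Delta} & B_i \times \Delta \rlap{.}
}
\end{gathered}
\end{equation}

\begin{lemma} \label{lem:right}
Let $\rho \co P \to D$ be a morphism of $\Fun$ with $P$ $\kappa$-accessible. Suppose that all squares $e_x \to \rho$ have fillers, naturally in $x \in \cG$. Then $g \mapsto \rho_g$ is a right family indexed by $\Rmaps$.
\end{lemma}

\begin{proof}
For $p \in \Rmaps_{B_i}$, put
\[
S_i(p) = P[j_i^*p] \times_{D[j_i^*p]} D[p] .
\]
This is the set of squares $j_i \to \rho_p$ whose lower map is a section of $D(p) \to B_i$. The fillers of such a square are its preimages under the evident map $P[p] \to S_i(p)$. By Lemma~\ref{lem:yoneda}, the hypothesis provides sections $\theta_{i,p} \co S_i(p) \to P[p]$ of these maps for $(i,p) \in \cG$, natural on $\cG$.

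The functor $S_i$ preserves $\kappa$-filtered colimits, since $P$ and $D$ are $\kappa$-accessible and $A_i$ and $B_i$ are $\kappa$-presentable. It is therefore the left Kan extension of its restriction to the $\kappa$-presentable objects, and $\theta_i$ extends uniquely to a natural section on all of $\Rmaps_{B_i}$. For $\alpha \co i' \to i$, the two composites in
\[
\xymatrix{
S_i(p) \ar[r]^{\theta_i} \ar[d] & P[p] \ar[d] \\
S_{i'}(B_\alpha^*p) \ar[r]_{\theta_{i'}} & P[B_\alpha^*p]
}
\]
are natural in $p$ and agree when $p$ is $\kappa$-presentable. So they always agree.

Now take an $R$-map $g \co Z \to \Delta$ and a square $j_i \to \rho_g$, and let $d$ be the composite $B_i \to D(g) \to \Delta$. The square factors uniquely as an element of $S_i(d^*g)$ followed by the pullback square $\rho_{d^*g} \to \rho_g$. We fill it using $\theta_{i,d^*g}$. This is natural in $i$ by the last diagram. It is natural in $g$ because a morphism of $R$-maps $g \to g'$ over $\tau \co \Delta \to \Delta'$ induces a morphism $d^*g \to (\tau d)^*g'$ of $\Rmaps_{B_i}$. Since $j$ generates the awfs, the claim follows.
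\end{proof}

We obtain such a $\rho$ by running Garner's small object argument~\cite{Garner} in $\Fun$, using Kelly's construction of free algebras~\cite{Kelly}. We spell out the steps, as they are needed in Lemma~\ref{lem:left}.

\begin{construction} \label{con:P}
For an object $\rho_F \co F \to D$ of $\Fun/D$, let $W_F$ be the presheaf on $\cG$ of squares $e_x \to \rho_F$. By Lemma~\ref{lem:yoneda},
\[
W_F(i,p) \cong F[j_i^*p] \times_{D[j_i^*p]} D[p] .
\]
There is a tautological square $e_!W_F \to \rho_F$. Let $\eta_F \co F \to F^+$ be the pushout of $e_!W_F$ along the upper map of this square. This defines a pointed endofunctor of $\Fun/D$, and a retraction of $\eta_F$ over $D$ is the same as a natural choice of fillers for the squares $e_x \to \rho_F$. As the $A_i$ are $\kappa$-presentable, $F \mapsto W_F$ preserves $\kappa$-filtered colimits, and hence so does $F \mapsto F^+$. By Lemma~\ref{lem:Hacc}, $F^+$ is $\kappa$-accessible if $F$ is.

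We define a chain $t_{\alpha\beta} \co F_\alpha \to F_\beta$ in $\Fun/D$, for ordinals $\alpha \le \beta \le \kappa$, together with maps $c_\beta \co F_\beta^+ \to F_{\beta+1}$. Let $F_0$ be the diagonal $\dom \to D$, and take colimits at limit ordinals. Let $c_\beta$ be the joint coequaliser, for all $\alpha < \beta$, of the pairs
\begin{equation} \label{eq:coeq}
t_{\alpha\beta}^+ \, , \ \ \eta_{F_\beta} \, t_{\alpha+1,\beta} \, c_\alpha \ \co \ F_\alpha^+ \rightrightarrows F_\beta^+ ,
\end{equation}
and put $t_{\beta,\beta+1} = c_\beta \, \eta_{F_\beta}$. Then $c_\beta \, t_{\alpha\beta}^+ = t_{\alpha+1,\beta+1} \, c_\alpha$.

Let $P = F_\kappa$ and $t_\alpha = t_{\alpha\kappa}$. Since $P^+$ is the colimit of the $F_\alpha^+$, there is a unique $c \co P^+ \to P$ with $c \, t_\alpha^+ = t_{\alpha+1} c_\alpha$ for all $\alpha < \kappa$, and it satisfies $c \, \eta_P = 1$. With $r = t_0$, we obtain a factorisation of the diagonal in $\Fun$,
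\[
\dom \xrightarrow{\ r \ } P \xrightarrow{\ \rho \ } D .
\]
By Lemma~\ref{lem:right}, $\rho$ lifts to a functor $\Rmaps \to \Rmaps$.
\end{construction}

It remains to study $r$. Say that a right family $g_a \co Z_a \to \Delta_a$, indexed by $\cA$, has \emph{flat base} if the family $j_i \times \Delta_a$, indexed by $\cJ \times \cA$, is left.

\begin{lemma} \label{lem:left}
If $g$ is a right family with flat base, then the family $r_g$ is left.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:frob} and the square~\eqref{eq:cell}, the family $e_x(g_a)$ indexed by $\cG \times \cA$ is a pullback of a left family along a right family. So it is left. For a fibred functor $F$, write $Fg \co \cA \to \catC$ for its composite with $g$; we suppress $g$ from the names of morphisms. Factor $r_g$ using the awfs, as
\[
F_0 g \xrightarrow{s_0} Y \xrightarrow{q} Pg .
\]
We must find a natural section $s$ of $q$ with $s \, r = s_0$. The family $q$ is right, so we can fix natural fillers for all squares $e_x(g_a) \to q_{a'}$.

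Suppose given $t \co F \to P$ in $\Fun/D$ and a natural map $s \co Fg \to Y$ with $qs = t$. For each $w \in W_F(x)$ and $a \in \cA$ we have a square $e_x(g_a) \to q_a$, namely the outer rectangle in
\[
\xymatrix@C=1.3cm{
\cdot \ar[d]_{e_x(g_a)} \ar[r] & F(g_a) \ar[d]^{\eta_F} \ar[r]^{s} & Y_a \ar[d]^{q_a} \\
\cdot \ar[r] & F^+(g_a) \ar[r]_{c \, t^+} & P(g_a) \rlap{,}
}
\]
where the left square attaches the cell indexed by $w$. The chosen fillers are natural in $(x,w)$ and $a$. They therefore induce a natural map $s^\sharp \co F^+g \to Y$ such that
\begin{equation} \label{eq:sharp}
s^\sharp \eta_F = s , \qquad q s^\sharp = c \, t^+ , \qquad (s m)^\sharp = s^\sharp m^+ \quad \text{for all } m \co F' \to F \text{ over } D .
\end{equation}
The last equation holds because, on each cell of $F'^+$, both sides are the chosen filler of the same square.

Starting from $s_0$, we define natural maps $s_\beta \co F_\beta g \to Y$ satisfying
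\[
q s_\beta = t_\beta , \qquad s_\beta t_{\alpha\beta} = s_\alpha , \qquad s_{\beta+1} c_\beta = s_\beta^\sharp .
\]
At limit ordinals we use the colimit. For the successor step, \eqref{eq:sharp} gives, for $\alpha < \beta$,
\[
s_\beta^\sharp \, t_{\alpha\beta}^+ = s_\alpha^\sharp = s_{\alpha+1} c_\alpha = s_\beta^\sharp \, \eta_{F_\beta} \, t_{\alpha+1,\beta} \, c_\alpha .
\]
So $s_\beta^\sharp$ coequalises the pairs~\eqref{eq:coeq} and factors as $s_{\beta+1} c_\beta$. Then $s_{\beta+1} t_{\beta,\beta+1} = s_\beta^\sharp \eta_{F_\beta} = s_\beta$. Moreover $q s_{\beta+1} c_\beta = c \, t_\beta^+ = t_{\beta+1} c_\beta$, and $c_\beta$ is pointwise epimorphic, so $q s_{\beta+1} = t_{\beta+1}$. The map $s_\kappa$ is the required section.
\end{proof}

\begin{definition}
An awfs is \emph{closed under products} if, for every left family $u$ indexed by $\cA$, the family $u_a \times \Delta$ indexed by $(a,\Delta) \in \cA \times \catC$ is left.
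\end{definition}

It suffices to check this for one generating family. Indeed, by transposition, the condition on $u$ says that $u$ has natural fillers against the family $g^\Delta$ indexed by $\catC^{\mathrm{op}} \times \Rmaps$. For generating $u$, this means that the latter family is right.

\begin{theorem} \label{thm:products}
An accessible awfs on $\catC$ that is closed under products is type-theoretic if and only if it has a functorial Frobenius structure.
\end{theorem}

\begin{proof}
Every right family has flat base. Apply Construction~\ref{con:P}, and Lemma~\ref{lem:left} with $\cA = \Rmaps$.
\end{proof}

\begin{example} \label{ex:uniform}
Let $(\catE,I,\mathcal{M})$ be a suitable topos in the sense of~\cite[Definition~5.1]{GL}. The awfs of uniform fibrations is accessible, and is generated by the pushout-products $\delta^k \mathbin{\hat\times} m$ with $m \in \mathcal{M}$, functorially in pullback squares. It is closed under products, because
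\[
(\delta^k \mathbin{\hat\times} m) \times \Delta \cong \delta^k \mathbin{\hat\times} (m \times \Delta)
\]
and $\mathcal{M}$ is stable under pullback. The same holds for normal uniform fibrations. Their additional generating morphisms are the squash squares of the maps in $\mathcal{M}$~\cite[Proposition~6.4]{GL}, and the product with $\Delta$ of the squash square of $m$ is that of $m \times \Delta$.

Both awfs's have functorial Frobenius structures, by~\cite[Theorem~8.8]{GS} and~\cite[Proposition~7.9]{GL}. So both are type-theoretic. This gives~\cite[Theorems~5.10 and~7.10]{GL} without using their hypotheses (M5) and (M6). For uniform fibrations, constructions that use the interval and avoid (M6) were given in~\cite{Swan,Cavallo}.
\end{example}

\section{Type-theoretic awfs's from saturation} \label{sec:sat}

We now remove the assumption on products. We continue with an accessible awfs $(L,R)$ with a functorial Frobenius structure, and write $\iota_Y \co Y \to TY$ for the left factor of $Y \to 1$. A right family $g$ is \emph{grounded} if the family $\cod g \to 1$ is also right. A grounded family has flat base, since $j_i \times \Delta_a$ is the pullback of $j_i$ along the right family $B_i \times \Delta_a \to B_i$.

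\begin{construction} \label{con:sat}
For $f \co X \to Y$, factor $\iota_Y f$ and pull back along $\iota_Y$:
\[
\xymatrix@C=1.4cm{
X \ar[r]^{L^s f} \ar[dr]_f & Q^s f \ar[r]^{v_f} \ar[d]^{R^s f} & Q(\iota_Y f) \ar[d]^{R(\iota_Y f)} \\
& Y \ar[r]_{\iota_Y} & TY \rlap{.}
}
\]
This defines an accessible functorial factorisation $(L^s,R^s)$, in which $R^s$ is a pullback of a grounded family. The family $v$ is left by the Frobenius structure, and the family $v_f \circ L^s f = L(\iota_Y f)$ is left as well.
\end{construction}

This factorisation is modelled on the one for simple reflections in~\cite{CHK}. The use of cancellation in the next proof follows the proof that anodyne maps in a tribe are stable under base change~\cite{Joyal}.

\begin{definition}
An awfs is \emph{cancellative} if a family $u$ is left whenever $v$ and $v \circ u$ are left for some family $v$. A wfs is \emph{cancellative} if the same holds for single left maps.
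\end{definition}

\begin{proposition} \label{prop:cancellative}
A cancellative accessible awfs on $\catC$ is type-theoretic if and only if it has a functorial Frobenius structure.
\end{proposition}

\begin{proof}
We use Construction~\ref{con:P}, and must show that $r_g$ is left for every right family $g \co Z \to \Delta$. By cancellation $L^s g$ is left. Lifting it against $g$ exhibits $g$ as a retract of $R^s g$. As $r$ is functorial on all arrows, it suffices to show that $r_{R^s g}$ is left.

Write $g' \co Z' \to T\Delta$ for the grounded family $R(\iota_\Delta g)$, and consider
\[
\xymatrix{
Q^s g \ar[r]^{v_g} \ar[d]_{r_{R^s g}} & Z' \ar[d]^{r_{g'}} \\
P(R^s g) \ar[r] & P(g') \rlap{.}
}
\]
The upper family is left, and $r_{g'}$ is left by Lemma~\ref{lem:left}. Since $P$ is fibred, the lower family is the pullback of $\iota_\Delta$ along the right family $P(g') \to D(g') \to T\Delta$, so it is left too. The claim follows by cancellation.
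\end{proof}

Next we enlarge the left families so as to force cancellation. This is an algebraic counterpart of the saturation of premodel structures~\cite{Henry}.

\begin{proposition} \label{prop:saturation}
There is a cancellative accessible awfs $(L',R')$ with a functorial Frobenius structure that has the same grounded families as $(L,R)$. If the underlying wfs of $(L,R)$ is cancellative, then it is also the underlying wfs of $(L',R')$.
\end{proposition}

\begin{proof}
Unless stated otherwise, `left' and `right' refer to $(L,R)$. Let $\cK$ be the category of $R$-maps $M \to N$ equipped with an $R$-map structure on $N \to 1$, and let $k \co \cK \to \catC^\to$ be the forgetful family. The grounded families are the reindexings of $k$; one of them is the family $N \to 1$ itself. Call a family $u$ \emph{weakly left} if $u \boxslash k$. Left families are weakly left.

Weakly left families satisfy cancellation. Indeed, suppose that $v$ and $vu$ are weakly left, and take a square $(x,y)$ from $u_a$ to an object $M \to N$ of $\cK$. Lifting $v_a$ against $N \to 1$ gives $y'$ with $y' v_a = y$. The square $(x,y')$ from $v_a u_a$ to $M \to N$ has a chosen filler $\varphi$, and $\varphi v_a$ fills the original square. Both steps are natural.

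By Construction~\ref{con:sat}, it follows that $L^s$ is weakly left. Also, every weakly left $u$ satisfies $u \boxslash R^s$, because $R^s$ is a pullback of a grounded family. So Proposition~\ref{prop:generation} gives an accessible awfs $(L',R')$, generated by $L^s$, whose left families are those with $u \boxslash R^s$. As $k$ is right for $(L',R')$, these are exactly the weakly left families. Thus $(L',R')$ is cancellative. Its right families are right for $(L,R)$ and include all reindexings of $k$, so the two awfs's have the same grounded families.

For the Frobenius structure, we verify condition (2) of Proposition~\ref{prop:frob} for the generating family $L^s$. Let $f$ be any family, and let $p$ be a right family of $(L',R')$ with codomain $V = Q^s f$. Lifting $L^s p$ against $p$ shows that $p$ is a retract over $V$ of $R^s p = \iota_V^* R(\iota_V p)$. Since $v_f$ is left and $TV \to 1$ is right, there is a natural map $w$ with $w v_f = \iota_V$. Hence $R^s p \cong v_f^* q$ for the right family $q = w^* R(\iota_V p)$. The pullbacks of $v_f$ and of $v_f \circ L^s f$ along $q$ are left. By cancellation, the pullback of $L^s f$ along $v_f^* q$ is weakly left. So is its retract, the pullback of $L^s f$ along $p$.

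Finally, a weakly left arrow $f$ is a retract of $L^s f$. If the underlying wfs is cancellative, then $L^s f$, and hence $f$, is a left map.
\end{proof}

We call $(L',R')$ the \emph{saturation} of $(L,R)$.

\begin{theorem} \label{thm:main}
Let $(L,R)$ be an accessible awfs with a functorial Frobenius structure on a locally presentable, locally Cartesian closed category. Its saturation is a type-theoretic awfs with the same fibrant objects and the same fibrations between them. In particular, the right adjoint splitting of the saturation has strictly stable $\Sigma$-, $\Pi$- and $\Id$-types.
\end{theorem}

\begin{proof}
A fibration with fibrant codomain is a grounded family indexed by the terminal category. Combine Propositions~\ref{prop:cancellative} and~\ref{prop:saturation} with Theorem~\ref{thm:GL}.
\end{proof}

\section{Type-theoretic awfs's from descent} \label{sec:descent}

In this section we start from an ordinary wfs $(\cL,\cR)$ on a Grothendieck topos $\catE$. It has the \emph{Frobenius property} if $\cL$ is stable under pullback along maps in $\cR$. It is \emph{closed under products} if $m \times \Delta \in \cL$ for all $m \in \cL$ and all objects $\Delta$.

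By Lemma~\ref{lem:closure}, a functorial Frobenius structure forces left maps to be stable under pullback along colimits of diagrams in $\Rmaps_B$, and such colimits need not be fibrations. We control them with the following condition, which is close in spirit to Cisinski's regularity of localisers~\cite{Cisinski}.

\begin{definition}
The wfs satisfies \emph{descent} if a map $m \co A \to Y$ belongs to $\cL$ whenever there is a small jointly epimorphic collection of maps $Y_i \to Y$ such that the pullback of $m$ to $Y_{i_0} \times_Y \dots \times_Y Y_{i_n}$ belongs to $\cL$ for all $n \ge 0$ and all $i_0, \dots, i_n$.
\end{definition}

\begin{lemma} \label{lem:lex}
Suppose that $(\cL,\cR)$ satisfies descent. Let $j \co A \to B$ be a map, $\cA$ a small category with finite limits, and $U \co \cA \to \catE/B$ a functor preserving them. If each member of the family $u_a = U(a) \times_B j$ belongs to $\cL$, then $u \boxslash g$ for every $g \in \cR$.
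\end{lemma}

\begin{proof}
The cocontinuous extension $U_! \co \Psh(\cA) \to \catE/B$ preserves finite limits~\cite[Section~VII.9]{MM}, and $u_!W \cong U_!W \times_B j$. Call a presheaf $W$ \emph{good} if $u_!W \in \cL$. Representables are good by hypothesis. Since $U_!$ preserves pullbacks and jointly epimorphic collections, descent shows that $W$ is good if it has a cover all of whose non-empty finite fibre products are good.

Cover $W$ by representables. If $W$ is a subobject of a representable, then the fibre products over $W$ can be computed over that representable. They are therefore representable, and $W$ is good. For arbitrary $W$, the fibre products are subobjects of finite products of representables. These products are representable, so the fibre products are good by the first case. Hence every $W$ is good.

Now let $W$ be the presheaf of squares $u_a \to g$. The tautological square $u_!W \to g$ has a filler, and this is exactly a natural choice of fillers for the squares $u_a \to g$.
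\end{proof}

The lemma applies to fibrations because $R$-maps, unlike fibrations without structure, are closed under limits.

\begin{proposition} \label{prop:upgrade}
Let $(\cL,\cR)$ be cofibrantly generated by a set, satisfy descent and have the Frobenius property. Then it underlies an accessible awfs with a functorial Frobenius structure. If the wfs is closed under products, the awfs can be chosen to be so too.
\end{proposition}

\begin{proof}
Let $J$ be a generating set, and let $(L_0,R_0)$ be the accessible awfs generated by $J$ as a discrete family. Its fibrations are the maps in $\cR$. Put $\catD = \catE$ if the wfs is closed under products, and let $\catD \subseteq \catE$ consist of the terminal object otherwise.

For $j \co A \to B$ in $J$, let $\cA_j$ be the category of pairs consisting of an object $\Delta \in \catD$ and an $R_0$-map $Y \to B \times \Delta$. A morphism is a map $\tau \co \Delta \to \Delta'$ together with a morphism of $R_0$-maps over $B \times \tau$. This is the category of algebras for the accessible pointed endofunctor induced by $R_0$ on the comma category of maps $Y \to B \times \Delta$. That comma category is locally presentable, and its limits are computed componentwise in $\catE/B$ and $\catD$, because $B \times - \co \catD \to \catE/B$ is accessible and preserves limits. Hence $\cA_j$ is locally presentable, and the functor
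\[
U_j \co \cA_j \to \catE/B , \qquad (\Delta, Y) \mapsto Y ,
\]
is accessible and preserves limits.

Let $u$ be the family indexed by $\coprod_{j \in J} \cA_j$ that sends $(j,\Delta,Y)$ to $Y \times_B j$. This map is the pullback of $j \times \Delta$ along a fibration, so it lies in $\cL$. Choose $\lambda$ such that each $\cA_j$ is locally $\lambda$-presentable, its $\lambda$-presentable objects are closed under finite limits, and $U_j$ preserves $\lambda$-filtered colimits. The restriction of $u$ to these objects generates an accessible awfs $(L,R)$, which by Remark~\ref{rem:dense} is also generated by $u$.

By Lemma~\ref{lem:lex}, every map in $\cR$ is a fibration for $(L,R)$. Taking $\Delta = 1$ and $Y = B$ shows that $J$ is a reindexing of $u$, so every right family of $(L,R)$ is right for $(L_0,R_0)$. In particular, the underlying wfs of $(L,R)$ is $(\cL,\cR)$.

Consider a reindexing $Y \times_B j$ of $u$, and a right family $X \to Y$ of $(L,R)$. The composite $X \to Y \to B \times \Delta$ is a right family of $(L_0,R_0)$. So the pullback $X \times_B j$ is again a reindexing of $u$, and is left. Proposition~\ref{prop:frob} now gives a functorial Frobenius structure. If $\catD = \catE$, then the maps $Y \times \Delta' \to B \times \Delta \times \Delta'$ form a right family of $(L_0,R_0)$, by pullback. So the family $(Y \times_B j) \times \Delta'$ is also a reindexing of $u$, and $(L,R)$ is closed under products.
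\end{proof}

\begin{theorem} \label{thm:descent}
Let $(\cL,\cR)$ be a wfs on a Grothendieck topos that is cofibrantly generated by a set and satisfies descent.
\begin{enumerate}
\item If it has the Frobenius property, then there is a type-theoretic awfs with the same fibrant objects and the same fibrations between them.
\item If it is cancellative or closed under products, then it underlies a type-theoretic awfs if and only if it has the Frobenius property.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:upgrade} and Theorem~\ref{thm:main}. In (2), necessity is immediate. For sufficiency, combine Proposition~\ref{prop:upgrade} with Propositions~\ref{prop:cancellative} and~\ref{prop:saturation} in the first case, and with Theorem~\ref{thm:products} in the second.
\end{proof}

We apply this to model categories. Let $\catE$ be the category of enriched presheaves on a small simplicial category. It is a Grothendieck topos, being a category of internal presheaves in simplicial sets. Any left Bousfield localisation of its injective model structure at a set of maps is a combinatorial simplicial model structure whose cofibrations are the monomorphisms~\cite[Appendix~A.3]{Lurie}.

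\begin{theorem} \label{thm:model}
The trivial cofibrations and fibrations of such a localisation underlie a type-theoretic awfs if and only if the localisation is right proper. Consequently, every presentable locally Cartesian closed $\infty$-category is presented by a model category whose trivial cofibrations and fibrations underlie a type-theoretic awfs.
\end{theorem}

\begin{proof}
The wfs is cancellative, by left cancellation of monomorphisms and the two-out-of-three property. Since monomorphisms and trivial fibrations are stable under pullback, it has the Frobenius property if and only if the model structure is right proper. By Theorem~\ref{thm:descent}, it remains to check descent.

Let $m \co A \to Y$ and $(Y_i \to Y)$ be as in the definition. The map $m$ is a monomorphism, since it is one over a cover. Let $Y_\bullet$ be the \v{C}ech nerve of $\coprod_i Y_i \to Y$, and let $A_\bullet$ be its pullback along $m$. Each $A_n \to Y_n$ is a coproduct of trivial cofibrations. Every simplicial object of $\catE$ is Reedy cofibrant, so the map of realisations $|A_\bullet| \to |Y_\bullet|$ is a weak equivalence~\cite[Section~18.6]{Hirschhorn}. Realisation is the objectwise diagonal, and the \v{C}ech nerve of a surjection of sets is homotopy equivalent to its codomain. Hence $|A_\bullet| \to A$ and $|Y_\bullet| \to Y$ are objectwise weak equivalences, and $m$ is a weak equivalence.

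For the last claim, every presentable locally Cartesian closed $\infty$-category is presented by a right proper localisation of this form~\cite[Section~7]{GK}.
\end{proof}

\section{Two counterexamples} \label{sec:counter}

We first show that the saturation in Theorem~\ref{thm:main} cannot be replaced by the original awfs, nor by any other awfs with the same underlying wfs.

\begin{proposition} \label{prop:counter1}
There is an accessible awfs with a functorial Frobenius structure on a presheaf topos such that no awfs with the same underlying wfs has strictly stable $\Id$-types in its right adjoint splitting. In particular, no such awfs is type-theoretic.
\end{proposition}

\begin{proof}
Consider presheaves on the poset $0 < 1 < 2$, with representables $\Psi \subset \Gamma \subset 1$. Call $Y$ \emph{inhabited} if $Y(2) \neq \emptyset$. Factor $f \co X \to Y$ as $X \to Y = Y$ if $Y$ is inhabited, and as $X \to X + Y \to Y$ otherwise. There are no maps from inhabited to uninhabited objects, so this is a functorial factorisation $(L,R)$. It preserves filtered colimits.

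We claim that a family $u \co U \to V$ satisfies $u \boxslash R$ if and only if its restriction to the indices with $V$ uninhabited is a coproduct inclusion in the functor category. If $u \boxslash R$, then on these indices there is a natural section $V \to U + V$ extending the inclusion of $U$, and pulling back the coproduct along it gives a complement of $U$. Conversely, suppose that $V = U + C$ on these indices, and take a square from $u_a$ to $Rg$, where $g \co Z \to \Delta$. If $\Delta$ is inhabited, there is a unique filler. Otherwise $V_a$ is uninhabited, and we extend the upper map by $C_a \to \Delta \to Z + \Delta$. These fillers are natural, which proves the claim.

In particular $L \boxslash R$, and Proposition~\ref{prop:generation} gives an accessible awfs with the left families just described. Its fibrations are the isomorphisms and the split epimorphisms with uninhabited codomain. So the domain of a fibration is uninhabited exactly when its codomain is. As coproduct inclusions are stable under pullback, the awfs has a functorial Frobenius structure.

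Now take any awfs with this underlying wfs, and suppose that its right adjoint splitting has strictly stable $\Id$-types. A type in this splitting is an $R$-map with a chosen Cartesian lift along every map into its codomain, identities being lifted to identities. Let $N$ be a type over $1$, and note that all types over $1$ are isomorphisms. The codiagonal
\[
f \co X = \Gamma +_\Psi \Gamma \longrightarrow \Gamma
\]
has two distinct sections $x_0$ and $x_1$, so it admits an $R$-map structure. It is invertible over $\Psi$, so there is a Cartesian morphism $N[\Psi] \to f$ over $\Psi \subset \Gamma$. Choose the lifts of $f$ along maps that factor through $\Psi$ by composing this morphism with the lifts of $N[\Psi]$, and choose the others freely. We obtain a type $A$ over $\Gamma$ with $A[\Psi] = N[\Psi]$. Writing $*$ for the unique term of $N$, strict stability gives
\[
\Id_A(x_0,x_1)[\Psi] = \Id_N(*,*)[\Psi] ,
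\]
and this type is an isomorphism.

Let $X \xrightarrow{r} P \xrightarrow{\rho} X \times_\Gamma X$ be the identity type of $A$ at two variables, with its reflexivity map. The fibration $\rho$ has a section, so there is $e \co \Gamma \to P$ over $(x_0,x_1)$. The maps $e$ and $r x_0$ lie over the same map on $\Psi$, so they agree on $\Psi$ by the last display. By the elimination rule $r$ is a left map, hence a coproduct inclusion. So $e^{-1}(X)$ is a complemented subobject of $\Gamma$ containing $\Psi$, and must be $\Gamma$. Thus $e$ factors through $r$ and $x_0 = x_1$, a contradiction.
\end{proof}

\begin{remark}
In this example the diagonal of a fibration $X \to Y$ is invertible if $Y$ is inhabited, and otherwise factors through $X + (X \times_Y X)$. Every base change of these factorisations is again a left map followed by a fibration. So the obstruction is not a failure of the weak stability used by the left adjoint splitting~\cite{LW}.
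\end{remark}

The second example shows that descent cannot be omitted from either part of Theorem~\ref{thm:descent}.

\begin{proposition} \label{prop:counter2}
Let $G = \mathbb{Z}/6$. The topos of $G$-sets has a cofibrantly generated, cancellative wfs with the Frobenius property, such that no awfs with the same fibrant objects has a functorial Frobenius structure. This wfs consists of the trivial cofibrations and fibrations of a right proper model structure whose cofibrations are the monomorphisms.
\end{proposition}

\begin{proof}
A $G$-set is \emph{free} if all its stabilisers are trivial or, equivalently, if it admits a map to $G$. Let $\cL$ consist of the monomorphisms $A \to B$ such that $B$ is free if $A$ is. Let $\cR$ consist of the split epimorphisms and the surjections with free domain. Both classes are closed under retracts, and fillers can be chosen one orbit at a time. A map $X \to Y$ factors through $X + (G \times Y)$ if $X$ is free, and through $X + Y$ otherwise. So $(\cL,\cR)$ is a wfs. It is generated by $\emptyset \to G$ and the inclusions $G/H \to G/H + G/K$, for subgroups $H,K$ with $H \neq 0$.

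Let $\mathcal{W}$ consist of the maps whose domain and codomain are both free or both non-free. This class has the two-out-of-three property, $\cL$ consists of the monomorphisms in $\mathcal{W}$, and $\cR \cap \mathcal{W}$ consists of the split epimorphisms. This gives the model structure, and shows that the wfs is cancellative. For the Frobenius property, take $A \to B$ in $\cL$ and $X \to B$ in $\cR$. There is nothing to prove if $X$ is free. Otherwise $B$, and hence $A$, is not free, and $X \to B$ has a section. Then $A$ maps to $A \times_B X$, which is therefore not free. Right properness follows.

The fibrant objects are the non-empty free $G$-sets and the $G$-sets with a fixed point. Take any awfs with these fibrant objects, and let $\iota_Y \co Y \to TY$ be its fibrant replacement. Since $G$ is fibrant, a left map with free domain has free codomain. In particular $X = TG$ is free.

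Let $H$ and $K$ be the subgroups of orders $2$ and $3$. The group $H$ acts on the $G$-set $G$ by translations. By functoriality it acts on the $R$-map $X \to 1$, compatibly with $\iota_G$; let $X/H$ be the quotient by this action. The map $j = \iota_{G/K} \co G/K \to B$ is left, and $B$ is fibrant and not free, so $B$ has a fixed point.

Suppose that there is a functorial Frobenius structure. Then $X \times j$ is a left family indexed by the group $H$. By Lemma~\ref{lem:closure}, its colimit
\[
X/H \times G/K \longrightarrow X/H \times B
\]
is a left map. Its codomain is not free, because the class of $\iota_G(0)$ is fixed by the subgroup $H$ of $G$ and $B$ has a fixed point. Its domain is free. Indeed, a non-trivial stabiliser would have to be $K$. Then $K$ would preserve a non-empty subset of $X$ with at most two elements, and so would fix a point of the free $G$-set $X$. We have found a left map with free domain and non-free codomain, a contradiction.
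\end{proof}

\begin{thebibliography}{99}

\bibitem{AAG}
M.~Abbott, T.~Altenkirch and N.~Ghani.
Containers: constructing strictly positive types.
\emph{Theoret. Comput. Sci.} 342, 2005.

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y.
\emph{Locally presentable and accessible categories}.
Cambridge University Press, 1994.

\bibitem{AH}
S.~Awodey and J.~Hua.
Path types in algebraic type theory.
arXiv:2601.06567, 2026.

\bibitem{vdBG}
B.~van den Berg and R.~Garner.
Topological and simplicial models of identity types.
\emph{ACM Trans. Comput. Log.} 13, 2012.

\bibitem{BG}
J.~Bourke and R.~Garner.
Algebraic weak factorisation systems I: accessible AWFS.
\emph{J. Pure Appl. Algebra} 220, 2016.

\bibitem{CHK}
C.~Cassidy, M.~H\'ebert and G.~M. Kelly.
Reflective subcategories, localizations and factorization systems.
\emph{J. Austral. Math. Soc. Ser. A} 38, 1985.

\bibitem{Cavallo}
E.~Cavallo.
Stable factorization from a fibred algebraic weak factorization system.
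arXiv:1910.03121, 2019.

\bibitem{Cisinski}
D.-C. Cisinski.
\emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}.
Ast\'erisque 308, 2006.

\bibitem{GambinoKock}
N.~Gambino and J.~Kock.
Polynomial functors and polynomial monads.
\emph{Math. Proc. Cambridge Philos. Soc.} 154, 2013.

\bibitem{GL}
N.~Gambino and M.~F. Larrea.
Models of Martin-L\"of type theory from algebraic weak factorisation systems.
\emph{J. Symb. Log.} 88, 2023. arXiv:1906.01491.

\bibitem{GS}
N.~Gambino and C.~Sattler.
The Frobenius condition, right properness, and uniform fibrations.
\emph{J. Pure Appl. Algebra} 221, 2017.

\bibitem{Garner}
R.~Garner.
Understanding the small object argument.
\emph{Appl. Categ. Structures} 17, 2009.

\bibitem{GK}
D.~Gepner and J.~Kock.
Univalence in locally cartesian closed $\infty$-categories.
\emph{Forum Math.} 29, 2017.

\bibitem{Henry}
S.~Henry.
Combinatorial and accessible weak model categories.
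\emph{J. Pure Appl. Algebra} 227, 2023.

\bibitem{Hirschhorn}
P.~S. Hirschhorn.
\emph{Model categories and their localizations}.
American Mathematical Society, 2003.

\bibitem{Joyal}
A.~Joyal.
Notes on clans and tribes.
arXiv:1710.10238, 2017.

\bibitem{Kelly}
G.~M. Kelly.
A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on.
\emph{Bull. Austral. Math. Soc.} 22, 1980.

\bibitem{LW}
P.~LeF. Lumsdaine and M.~A. Warren.
The local universes model: an overlooked coherence construction for dependent type theories.
\emph{ACM Trans. Comput. Log.} 16, 2015.

\bibitem{Lurie}
J.~Lurie.
\emph{Higher topos theory}.
Princeton University Press, 2009.

\bibitem{MM}
S.~Mac Lane and I.~Moerdijk.
\emph{Sheaves in geometry and logic}.
Springer, 1992.

\bibitem{North}
P.~R. North.
Type-theoretic weak factorization systems.
arXiv:1906.00259, 2019.

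\bibitem{Swan}
A.~Swan.
Identity types in algebraic model structures and cubical sets.
arXiv:1808.00915, 2018.

\bibitem{vWvdB}
W.~van Woerkom and B.~van den Berg.
The Frobenius equivalence and Beck--Chevalley condition for algebraic weak factorisation systems.
arXiv:2404.15443, 2024.

\end{thebibliography}

\end{document}
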